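\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bOm}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\slope}{slope}

\title[Generic rooms are illuminable]{A generic mirrored room is illuminable from every point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

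\begin{abstract}
We prove that every smooth planar billiard table is a $C^1$ limit of smooth tables, of uniformly bounded curvature, in which any two points are joined by a billiard trajectory, and which keep this property under $C^1$-small perturbations. Unilluminable rooms and obstacles with hidden points are therefore nowhere dense in the $C^{1,\alpha}$ topology for every $\alpha<1$. In higher dimensions we prove that they are nowhere dense in the $C^1$ topology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A room with mirrored walls is \emph{illuminable} if light emitted from any of its points reaches every other point. The \emph{illumination problem}, attributed to Straus and popularized by Klee \cite{Kle69}, asks which rooms have this property. It is the billiard version of the problem of joining two points by a geodesic. Minimizing length does not solve it, because a shortest path may bend along the wall, and a light ray cannot.

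The first unilluminable room was found by L.~and R.~Penrose \cite{PP58}. It uses the focal property of the ellipse to leave an open region dark. Rauch \cite{Rau78} combined such rooms into rooms that need many light sources, and Castle \cite{Cas17} constructed large families of examples without ellipses. For polygons, Tokarsky \cite{Tok95} found pairs of points that do not illuminate each other, while Leli\`evre, Monteil and Weiss \cite{LMW16} proved that in a rational polygon each source misses only finitely many points.

The same phenomenon obstructs inverse scattering. Livshits found an obstacle with a \emph{hidden} region, which no ray from infinity enters (see \cite[Chapter 5]{Mel95}, and \cite{NS16} for higher dimensions). Stoyanov \cite{Sto17} proved that the measure of the set of trapped rays depends continuously on the obstacle in the $C^3$ topology. As Castle \cite[Section 1.2]{Cas17} points out, this leaves open whether obstacles with hidden regions are common or exceptional, and whether a small perturbation can remove such a region entirely.

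Destroying the focusing in a known example is easy. The difficulty is to rule out every other obstruction, in a room whose dynamics is unknown. Our main result is that unilluminable rooms and hidden regions are exceptional. In the plane, they can be removed by a perturbation that is $C^1$-small and has bounded curvature. Earlier Baire category results on connecting or dense billiard trajectories, such as \cite{Gru90, DG15}, concern convex tables, which are always illuminable. We do not know of a previous result of this kind for general curved rooms.

Here are the precise definitions and statements. Throughout, $n\ge2$.

\begin{definition}
A \emph{room} is a bounded connected open set $\Omega\subset\R^n$ whose closure is a $C^1$ manifold with boundary $\Sigma=\partial\Omega$. We call $\Sigma$ the \emph{wall}; it may be disconnected. The room is \emph{smooth} if $\Sigma$ is $C^\infty$.

A segment $[p,q]$ with distinct endpoints in $\bOm$ is \emph{transverse} if its relative interior lies in $\Omega$ and it is not tangent to $\Sigma$ at either endpoint. A \emph{ray} from $p$ to $q$ is a finite broken line made of transverse segments, whose corners lie on $\Sigma$ and obey the law of reflection. The room is \emph{illuminable} if any two points of $\Omega$ are joined by a ray.
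\end{definition}

Two rooms are \emph{$C^1$-close} if one is the image of the other under a diffeomorphism of $\R^n$ that is $C^1$-close to the identity. The $C^{1,\alpha}$ topology on smooth rooms is defined in the same way. A room is \emph{stably illuminable} if all rooms in a $C^1$ neighborhood of it are illuminable.

Let $\Omega$ be a smooth room with inward unit normal $\nu$. For a small $f\in C^1(\Sigma)$, let $\Omega_f$ be the room with wall
\[
\Sigma_f=\{x_f \mid x\in\Sigma\},\qquad x_f:=x+f(x)\nu(x).
\]
The rooms $C^1$-close to $\Omega_u$ are exactly the rooms $\Omega_f$ for which
$\|f-u\|_{C^1}=\sup|f-u|+\sup|\nabla(f-u)|$ is small.

\begin{thmx}[main theorem]\label{thm:main}
Let $\Omega\subset\R^n$ be a smooth room. There are $u_j\in C^\infty(\Sigma)$ with $\|u_j\|_{C^1}\to0$ such that every $\Omega_{u_j}$ is stably illuminable. If $n=2$, they can be chosen so that
\[
\sup_j\|u_j\|_{C^2}<\infty .
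\]
Consequently, the stably illuminable rooms form an open and dense subset
\begin{enumerate}[$(1)$]
\item of the smooth planar rooms in the $C^{1,\alpha}$ topology, for every $0<\alpha<1$;
\item of all rooms in $\R^n$ in the $C^1$ topology.
\end{enumerate}
\end{thmx}

\begin{remark}
There is no exceptional set of pairs of points. One perturbation serves all pairs, including points arbitrarily close to the wall.
\end{remark}

\begin{remark}
A wall with microscopic hollows of suitable shape can imitate a diffuse reflector, see \cite{Pla07, ABS13}. Such a perturbation is small only in the Hausdorff distance. In Theorem \ref{thm:main} the normals converge uniformly, so each reflection is almost the original one, and the effect has to be accumulated over many reflections.
\end{remark}

An \emph{obstacle} is a compact $n$-dimensional $C^1$ submanifold with boundary $\cO\subset\R^n$ whose complement is connected. Following \cite{Cas17}, a point $p\notin\cO$ is \emph{hidden} if almost every billiard trajectory starting at $p$ fails to escape to infinity.

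\begin{thmx}[Application to obstacles]\label{thm:obstacle}
The obstacles that have a hidden point are nowhere dense among all obstacles in $\R^n$ in the $C^1$ topology. Among smooth planar obstacles, they are nowhere dense in the $C^{1,\alpha}$ topology for every $0<\alpha<1$. Moreover, every smooth planar obstacle is a $C^1$ limit of smooth obstacles that have uniformly bounded curvature and no hidden points.
\end{thmx}

In the plane the perturbation is explicit. It is a sinusoidal ripple, which does not have to be adapted to any trajectory. Let $t$ be arclength on a component of $\Sigma$ of length $L$. For $K>0$ and small $\delta>0$, define on this component
\begin{equation}\label{eq:ripple}
u_{K,\delta}(t)=K\delta\lambda\Big(2+\cos\frac t\lambda\Big),\qquad
\lambda=\frac{L}{2\pi\lfloor L/2\pi\delta\rfloor}\in[\delta,2\delta].
\end{equation}
Then $K\delta^2\le u_{K,\delta}\le6K\delta^2$, $|u_{K,\delta}'|\le K\delta$ and $|u_{K,\delta}''|\le K$.

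\begin{thmx}[Perturbation theorem for planar rooms]\label{thm:ripple}
For every smooth room $\Omega\subset\R^2$ there are constants $K_0$ and $C$ with the following property. If $K\ge K_0$ and $\delta$ is small enough, depending on $K$, then in $\Omega_{u_{K,\delta}}$, and in every room sufficiently $C^1$-close to it, any two points are joined by a ray with at most $C/(K\delta)$ reflections.
\end{thmx}

Two classical ideas enter the proof. The first is that an invariant measure of full support forces the existence of pseudo-orbits between given points, as in \cite{BC04}. We need a quantitative form of this, in which the pseudo-orbit also avoids a prescribed small set. The second is the anti-integrable limit of Aubry and Abramovici \cite{AA90}, in which a strong oscillating force turns prescribed sequences into orbits; see \cite{Bol16} for its use in billiards. It allows many reflections to share one ripple, so that we never have to keep the reflection points apart in the planar case.

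\subsection*{Discussion and questions}

We do not reach the $C^2$ topology. The slope of a ripple must be large enough to compensate for moving the neighboring reflection points by one wavelength, so our argument does not allow $K\to0$.

\begin{question}
Are illuminable rooms dense among smooth planar rooms in the $C^2$ topology, or in the $C^\infty$ topology?
\end{question}

The bound on the curvature also uses a fact that is special to the plane: sliding the ends of a short chord along the wall turns it very little (Lemma \ref{lem:move}). In higher dimensions the ends can slide sideways.

\begin{question}
Can the sequence $u_j$ in Theorem \ref{thm:main} be chosen bounded in $C^2$ when $n\ge3$?
\end{question}

\subsection*{Outline of the proof}

\begin{itemize}
\item Section \ref{sec:ripple} introduces a control problem in which the mirror may be tilted slightly at each reflection. We state its controllability as Theorem \ref{thm:control}, and deduce Theorem \ref{thm:ripple}.
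\item Section \ref{sec:main} treats all dimensions, using isolated bumps in place of ripples, and completes the proofs of Theorems \ref{thm:main} and \ref{thm:obstacle}.
\item Section \ref{sec:control} contains the proof of Theorem \ref{thm:control}.
\end{itemize}

\section{Proof of the perturbation theorem via a control problem}\label{sec:ripple}

We proceed in three steps.
\begin{itemize}
\item In Section \ref{sec:chains} we set up the control problem, in any dimension.
\item In Section \ref{sec:clear} we show that, in the plane, all chords outside a set of measure $O(\delta)$ survive the rippling of the wall.
\item In Section \ref{sec:shadow} we turn a controlled trajectory made of such chords into a ray.
\end{itemize}

\subsection{Chains and controllability}\label{sec:chains}

Fix a smooth room $\Omega\subset\R^n$. Let $d$ be the signed distance to $\Sigma$, positive in $\Omega$. After a dilation, which only rescales $K$ and $\delta$ in Theorem \ref{thm:ripple}, we may assume that every point $z$ with $|d(z)|\le2$ has a unique nearest point $\pi(z)\in\Sigma$. The principal curvatures of $\Sigma$ are then at most $1/2$ in absolute value, and on the collar $\{|d|\le1\}$ we have
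\[
\nabla d=\nu\circ\pi,\qquad\|\nabla^2d\|\le1,\qquad\|D\pi\|\le2.
\]

The open unit ball centered at $x+\nu(x)$ lies in $\Omega$ for every $x\in\Sigma$. So if $v$ is a unit vector and $s=\langle v,\nu(x)\rangle>0$, then
\begin{equation}\label{eq:ball}
d(x+tv)\ge1-\sqrt{1-2ts+t^2}\ge ts-\tfrac12t^2>0\qquad\text{for }0<t<2s.
\end{equation}

Inside the collar, $\Omega_f$ is the set $\{h_f>0\}$, where $h_f=d-f\circ\pi$. If $x\in\Sigma$, $|z-x|\le1$ and $|v|=1$, then
\begin{equation}\label{eq:monotone}
\langle\nabla h_f(z),v\rangle\ge\langle\nu(x),v\rangle-|z-x|-2|\nabla f(\pi(z))|.
\end{equation}

Let $\cT\subset\bOm\times\bOm$ be the set of pairs $(p,q)$ for which $[p,q]$ is transverse. We identify such a pair with the oriented segment. By Corollary \ref{cor:uniform} in the Appendix, $\cT$ is relatively open. A \emph{chord} is an element of $\cT$ with both endpoints on $\Sigma$.

For a vector $v$ based at $x\in\Sigma$, write $v^\top$ for its orthogonal projection to $T_x\Sigma$. The phase space of the billiard is
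\[
X=\{(x,\xi)\mid x\in\Sigma,\ \xi\in T_x\Sigma,\ |\xi|<1\},\qquad d\mu=dx\,d\xi .
\]
We identify a chord $[x,y]$ of unit direction $v$ with the point $(x,v^\top)\in X$. The billiard map $F$ sends it to $(y,v^\top)$, where now the projection is taken at $y$. We use the following standard facts (see \cite[Chapter 6]{CFS82}): the chords form an open subset of $X$ of full measure, and on this subset $F$ is continuous, injective and preserves $\mu$.

\begin{definition}\label{def:chain}
A \emph{route} from $p\in\bOm$ to $q\in\bOm$ is a broken line $p,x_1,\dots,x_N,q$ made of transverse segments, where $N\ge1$ and the \emph{vertices} $x_i$ lie on $\Sigma$. Let $v_i^-$ and $v_i^+$ be its incoming and outgoing unit directions at $x_i$, and set
\[
s_i=\min_\pm|\langle v_i^\pm,\nu(x_i)\rangle|,\qquad
\tau_i=\frac{(v_i^+-v_i^-)^\top}{\langle v_i^+-v_i^-,\nu(x_i)\rangle}\in T_{x_i}\Sigma .
\]
The route is a \emph{$\sigma$-chain} if $|\tau_i|\le\sigma s_i$ for all $i$.
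\end{definition}

A mirror with normal $\nu(x_i)+\tau_i$ reflects $v_i^-$ to $v_i^+$. Thus the tilts $\tau_i$ are the controls, and a $0$-chain is a ray. The next theorem says that small controls suffice to join any two points, even if a small set of chords is forbidden. We postpone its proof to Section \ref{sec:control}.

\begin{theorem}\label{thm:control}
There are a compact set $\cC\subset\cT$ and a constant $c>0$, depending only on $\Omega$, with the following property. Let $0<\sigma\le1/2$. Let $G$ be an open set of chords that contains all the chords in $\cC$ and satisfies
\[
\mu(X\setminus G)\le c\,\sigma^{n-1}.
\]
Then any $p,q\in\bOm$ are joined by a $\sigma$-chain with at most $c^{-1}\sigma^{1-n}$ vertices, whose first and last segments belong to $\cC$ and whose other segments belong to $G$.
\end{theorem}

\subsection{Clear chords}\label{sec:clear}

In the rest of Section \ref{sec:ripple}, $n=2$, and $|\Sigma|$ is the length of the wall. For a chord $[x,y]$ of direction $v$, put $s_x=\langle v,\nu(x)\rangle$ and $s_y=-\langle v,\nu(y)\rangle$. By \eqref{eq:ball},
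\begin{equation}\label{eq:length}
|x-y|\ge2\max(s_x,s_y)\ge s_x+s_y .
\end{equation}

\begin{definition}
A chord $[x,y]$ is \emph{$r$-clear} if $s_x,s_y>2\sqrt r$, and $d>r$ at all of its points that are at distance at least $\sqrt r$ from both $x$ and $y$. Let $G_r$ be the set of $r$-clear chords.
\end{definition}

\begin{lemma}\label{lem:clear}
For all small $r>0$, the set $G_r$ is open, contains all the chords in $\cC$, and satisfies $\mu(X\setminus G_r)\le33|\Sigma|\,r$.
\end{lemma}

\begin{proof}
The set is open because it is defined by strict inequalities on compact sets. The chords in $\cC$ form a compact set, so they satisfy $s_x,s_y\ge s_*$ for some $s_*>0$. By \eqref{eq:ball}, on such a chord $d\ge ts_*/2$ at distance $t\le s_*$ from an endpoint. The points of these chords at distance at least $s_*$ from both endpoints form a compact subset of $\Omega$. Hence all these chords are $r$-clear when $r$ is small.

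Let $X_r$ be the set of chords with $s_x,s_y>2\sqrt r$. The set $\{1-|\xi|^2\le4r\}\subset X$ has measure $2|\Sigma|(1-\sqrt{1-4r})\le8|\Sigma|r$. Since $F$ preserves $\mu$, we get
\begin{equation}\label{eq:grazing}
\mu(X\setminus X_r)\le16|\Sigma|r .
\end{equation}

The boundary of $\Omega^r=\{d>r\}$ is smooth and has length at most $(1+r/2)|\Sigma|$. For a chord, let $m$ be the number of components of its intersection with $\Omega^r$. The map sending a chord to its oriented line carries $\mu$ locally to the invariant measure on oriented lines. Crofton's formula says that the number of components in which an oriented line meets a smoothly bounded region integrates to twice the perimeter of the region (see \cite[Chapter 3]{Tab05}). Therefore
\[
\int_Xm\,d\mu=2|\partial\Omega^r|\le\mu(X)+|\Sigma|r .
\]
On a chord in $X_r$, the two points at distance $\sqrt r$ from the endpoints lie in $\Omega^r$, by \eqref{eq:ball}. So $m\ge1$ on $X_r$. If the chord is not $r$-clear, some point between these two lies outside $\Omega^r$, and $m\ge2$. Thus
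\[
\mu(X_r)+\mu(X_r\setminus G_r)\le\mu(X)+|\Sigma|r .
\]
By \eqref{eq:grazing}, this gives $\mu(X_r\setminus G_r)\le17|\Sigma|r$, and the lemma follows.
\end{proof}

From now on we consider $K\ge2$ and functions $f\in C^1(\Sigma)$ with
\begin{equation}\label{eq:nbhd}
\|f-u_{K,\delta}\|_{C^1}\le\delta^2 .
\end{equation}
They satisfy $0<f\le7K\delta^2$ and $|f'|\le2K\delta$. In particular $\Omega_f\subset\Omega$.

\begin{lemma}\label{lem:move}
Let $\delta$ be small enough, depending on $K$, and let $f$ satisfy \eqref{eq:nbhd}. Let $[x,y]$ be a $25\delta$-clear chord, and let $x',y'\in\Sigma$ be within arclength $10\delta$ of $x,y$ respectively. Then the direction of $[x'_f,y'_f]$ differs from that of $[x,y]$ by an angle of at most $24\delta$, and $[x'_f,y'_f]$ is a transverse segment of $\Omega_f$.
\end{lemma}

\begin{proof}
Let $v$ and $\ell$ be the direction and length of $[x,y]$. We have $s_x,s_y>10\sqrt\delta$. Since the curvature of $\Sigma$ is at most $1/2$, the vector $e=x'_f-x$ satisfies
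\[
|e|\le11\delta,\qquad|\langle e,\nu(x)\rangle|\le(25+7K)\delta^2 .
\]
A unit tangent vector of $\Sigma$ at $x$ has a component of length $s_x$ orthogonal to $v$. So the component of $e$ orthogonal to $v$ has length at most
\[
11\delta s_x+(25+7K)\delta^2\le12\delta s_x .
\]
The same holds at $y$. By \eqref{eq:length}, the component of $y'_f-x'_f$ orthogonal to $v$ has length at most $12\delta\ell$. Its component along $v$ is at least $\ell-22\delta\ge\ell/2$. This proves the first claim.

Parametrize both segments affinely by $[0,1]$. Corresponding points are at most $11\delta$ apart. Let $z$ be a point of $[x'_f,y'_f]$. If the corresponding point of $[x,y]$ is at distance at least $5\sqrt\delta$ from both endpoints, then $d(z)>14\delta>\max f$, so $z\in\Omega_f$. If it is within $5\sqrt\delta$ of $x$, then $|z-x|\le5\sqrt\delta+11\delta$. By \eqref{eq:monotone}, the derivative of $h_f$ at $z$ in the unit direction of $[x'_f,y'_f]$ is then at least
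\[
(10\sqrt\delta-24\delta)-(5\sqrt\delta+11\delta)-4K\delta>0 .
\]
Since $h_f(x'_f)=0$, this part of the segment leaves $\Sigma_f$ transversally and stays in $\Omega_f$. The part near $y$ is treated in the same way.
\end{proof}

\subsection{Realization of a chain and proof of Theorem \ref{thm:ripple}}\label{sec:shadow}

\begin{proof}[Proof of Theorem \ref{thm:ripple} assuming Theorem \ref{thm:control}]
Let $\ell_0>0$ be the least length of a segment in $\cC$, and set
\[
C_0=\max(24,\,22/\ell_0),\qquad K_0=\max\big(2C_0+12,\ 1650|\Sigma|/c\big).
\]
Fix $K\ge K_0$. Below, $\delta$ is small in a way that depends only on $\Omega$ and $K$. Let $f$ satisfy \eqref{eq:nbhd}, and let $p,q\in\Omega_f\subset\Omega$.

\textit{Step 1.} Put $\sigma=K\delta/2$. By Lemma \ref{lem:clear},
\[
\mu(X\setminus G_{25\delta})\le825|\Sigma|\delta\le c\sigma .
\]
Theorem \ref{thm:control} gives a $\sigma$-chain $p,x_1,\dots,x_N,q$ in $\Omega$ with $N\le2/(cK\delta)$. Its first and last segments belong to $\cC$, and the others are $25\delta$-clear.

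\textit{Step 2.} Let $\gamma$ denote the arclength parametrization used in \eqref{eq:ripple} on each component of $\Sigma$, and write $x_i=\gamma(t_i)$. With $\lambda$ the value for the component of $x_i$, choose $t_i^*\in2\pi\lambda\Z$ such that $|t_i^*-t_i|\le\pi\lambda$. For $a=(a_1,\dots,a_N)\in[-1,1]^N$ define
\[
y_i=\gamma(t_i^*+\lambda\arcsin a_i),\qquad z_i=(y_i)_f,\qquad z_0=p,\quad z_{N+1}=q .
\]
The arclength from $x_i$ to $y_i$ is at most $3\pi\lambda/2<10\delta$, and
\begin{equation}\label{eq:slope}
u_{K,\delta}'(y_i)=-K\delta a_i .
\end{equation}

For every $a$, the broken line $z_0,\dots,z_{N+1}$ is made of transverse segments of $\Omega_f$. This follows from Corollary \ref{cor:uniform} for the first and last segments, and from Lemma \ref{lem:move} for the others. Moreover, each segment makes an angle of at most $C_0\delta$ with the corresponding segment of the chain. For the first and last ones this holds because one endpoint is fixed and the other moves by at most $11\delta$.

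\textit{Step 3.} It remains to choose $a$ so that the law of reflection holds at every $z_i$. At a point of $\Sigma$, we measure angles from $\nu$ towards $\gamma'$. At $x_i$, the mean of the angles of $-v_i^-$ and $v_i^+$ is the angle of $v_i^+-v_i^-$. Its absolute value is $\arctan|\tau_i|\le\sigma$.

Let $\beta_i(a)$ be the mean of the angles of $z_{i-1}-z_i$ and $z_{i+1}-z_i$, measured at $y_i$. The normal $\nu$ turns by at most $5\delta$ between $x_i$ and $y_i$. Hence $\beta_i$ is continuous and
\[
|\beta_i(a)|\le\sigma+(C_0+5)\delta .
\]
Write $\nu'=-\kappa\gamma'$. The inward normal of $\Sigma_f$ at $z_i$ has the direction of $(1-\kappa f)\nu-f'\gamma'$, evaluated at $y_i$. By \eqref{eq:nbhd} and \eqref{eq:slope}, its angle $\psi_i(a)$ satisfies
\[
\psi_i(a)=\arctan\frac{-f'}{1-\kappa f}(y_i),\qquad|\psi_i(a)-K\delta a_i|\le\delta .
\]
The law of reflection at $z_i$ is the equation $\beta_i(a)=\psi_i(a)$. Define a continuous map $\Phi$ on $[-1,1]^N$ by
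\[
\Phi_i(a)=a_i+\frac{\beta_i(a)-\psi_i(a)}{K\delta}.
\]
Then
\[
|\Phi_i(a)|\le\frac{\sigma+(C_0+6)\delta}{K\delta}=\frac12+\frac{C_0+6}{K}\le1 .
\]
By Brouwer's theorem $\Phi$ has a fixed point. For this value of $a$, the broken line is a ray of $\Omega_f$ from $p$ to $q$. The theorem holds with $C=2/c$.
\end{proof}

\section{Isolated bumps and proof of the main theorems}\label{sec:main}

\subsection{A perturbation in any dimension}

If no bound on the curvature is required, each vertex of a chain can be given a bump of its own.

\begin{proposition}\label{prop:bumps}
Let $\Omega\subset\R^n$ be a smooth room and let $\varepsilon>0$. There is $u\in C^\infty(\Sigma)$ with $\|u\|_{C^1}<\varepsilon$ such that $\Omega_u$ is stably illuminable.
\end{proposition}

\begin{proof}[Proof assuming Theorem \ref{thm:control}]
We keep the normalization of Section \ref{sec:chains}. Let $\varepsilon_0$ be given by Corollary \ref{cor:uniform} for the set $\cC$, and fix $\sigma>0$ with $10\sigma<\min(\varepsilon,\varepsilon_0,1/4)$.

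\textit{Step 1.} Apply Theorem \ref{thm:control} with $G$ the set of all chords. Each pair $p,q\in\bOm$ is joined by a $\sigma$-chain $p,x_1,\dots,x_N,q$. With $b_i=s_i/2$, the following conditions hold.
\begin{enumerate}[(a)]
\item The broken line is a route.
\item $s_i>b_i$ and $|\tau_i|<3\sigma b_i$ for all $i$.
\item The endpoints of the first segment are at distance less than $\varepsilon_0/2$ from those of a segment in $\cC$, and likewise for the last segment.
\end{enumerate}
For fixed $b_i$, these conditions are open in $(p,x_1,\dots,x_N,q)$. Hence $\bOm\times\bOm$ is covered by finitely many nonempty compact sets $Z$, each with a list $(x_i,b_i)_{1\le i\le N}$ such that (a)--(c) hold for all $(p,q)\in Z$. After moving the vertices slightly, we may assume that all the vertices in all the lists are distinct.

\textit{Step 2.} Fix a smooth radial function $\chi\colon\R^{n-1}\to[0,1]$, supported in $\{|a|<2\}$, such that $|\nabla\chi|\le2$ and $\chi(a)=1-\frac12|a|^2$ for $|a|\le1$. For small $\delta$ and each vertex $x_i$ of each list, set
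\[
u\big(\exp_{x_i}(\delta a)\big)=2\delta+4\sigma b_i\,\delta\,\chi(a),\qquad a\in T_{x_i}\Sigma,\quad|a|\le2,
\]
where $\exp$ is the exponential map of $\Sigma$. Set $u=2\delta$ elsewhere.

Let $\|f-u\|_{C^1}\le\delta$. If $\delta$ is small, then $0<f\le4\delta$ and $\|f\|_{C^1}\le10\sigma$. Moreover, each $x_i$ has a neighborhood, independent of $\delta$ and $f$, on which
\begin{equation}\label{eq:localslope}
|\nabla f|\le10\sigma b_i<b_i/4 .
\end{equation}
We show that $\Omega_f$ is illuminable.

\textit{Step 3.} Let $p,q\in\Omega_f\subset\Omega$, and take the list of a set $Z$ containing $(p,q)$. For $a_i$ in the closed unit ball of $T_{x_i}\Sigma$, let $z_i=(\exp_{x_i}(\delta a_i))_f$. If $\delta$ is small, the broken line $p,z_1,\dots,z_N,q$ is made of transverse segments of $\Omega_f$. This follows from (c) and Corollary \ref{cor:uniform} for the first and last segments, and from \eqref{eq:localslope} and Lemma \ref{lem:stable} for the finitely many others.

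For a vector $v$ with $\langle v,\nu(x_i)\rangle>0$, put $\slope_i(v)=v^\top/\langle v,\nu(x_i)\rangle\in T_{x_i}\Sigma$. Let $w_i^\pm$ be the unit directions of the new broken line at $z_i$. As $\delta\to0$,
\[
\slope_i(w_i^+-w_i^-)=\tau_i+o(1),\qquad
\slope_i\big(\nabla h_f(z_i)\big)=4\sigma b_ia_i+o(1),
\]
uniformly in $a$, $f$ and $(p,q)\in Z$. The second formula holds because $\nabla\chi(a_i)=-a_i$, and $D\pi(z_i)$ tends to the orthogonal projection onto $T_{x_i}\Sigma$. By (b), for small $\delta$ the continuous map
\[
\Phi_i(a)=a_i+\frac{\slope_i(w_i^+-w_i^-)-\slope_i(\nabla h_f(z_i))}{4\sigma b_i}
\]
sends the product of the closed unit balls to itself. At a fixed point, $w_i^+-w_i^-$ is normal to $\Sigma_f$ at $z_i$ for every $i$. This is the law of reflection.
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sequence $u_j$ is given by Proposition \ref{prop:bumps}. If $n=2$, we take instead $u_j=u_{K_0,\delta_j}$ with $\delta_j\to0$ and apply Theorem \ref{thm:ripple}. This sequence is bounded in $C^2$, and $\|u_j\|_{C^{1,\alpha}}=O(\delta_j^{1-\alpha})$.

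Stable illuminability is a $C^1$-open condition by definition, so it is also $C^{1,\alpha}$-open. This proves (1). It also proves (2), since smooth rooms are $C^1$-dense among all rooms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstacle}]
Let $\cO$ be a smooth obstacle, contained in the open ball $B_R$ about the origin. Then $\Omega=B_{3R}\setminus\cO$ is a smooth room. Let $\Omega_{u_j}$ be given by Theorem \ref{thm:main}, and let $\cO_j$ be the corresponding perturbation of $\cO$. It suffices to show that, for large $j$, no obstacle $\cO'$ that is sufficiently $C^1$-close to $\cO_j$ has a hidden point.

We may assume that $\cO'\subset B_R$, and that the room between $\cO'$ and the outer wall of $\Omega_{u_j}$ is illuminable. Points outside $B_R$ are not hidden. Given $p\in B_R\setminus\cO'$, join it by a ray to a point of $\partial B_{2R}$. Until it first leaves $B_R$, this ray reflects only on $\partial\cO'$, and its straight continuation from there escapes to infinity. It has finitely many reflections, all transverse, so trajectories from $p$ with nearby initial directions escape as well. Thus $p$ is not hidden.
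\end{proof}

\section{The control problem}\label{sec:control}

We now prove Theorem \ref{thm:control}. First we join $p$ to $q$ by a route, which may turn through large angles. Then we show that each large turn can be replaced by many small ones.

\subsection{Existence of routes}

\begin{lemma}\label{lem:route}
Any two points of $\bOm$ are joined by a route.
\end{lemma}

\begin{proof}
Let $p\in\bOm$. By Sard's theorem, applied to the radial projection of $\Sigma\setminus\{p\}$ from $p$, almost every half-line from $p$ is nowhere tangent to $\Sigma$. So $p$ is joined to some point of $\Sigma$ by a transverse segment.

Call two points of $\Sigma$ equivalent if they are joined by a finite sequence of chords. It suffices to prove that there is only one class. Every $x\in\Sigma$ is an endpoint of a chord $[x,y]$, and $[x',y]$ is a chord for all $x'\in\Sigma$ near $x$. So the classes are open, and each is a union of components of $\Sigma$.

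Suppose that there are several classes, and let $[x,y]$ be a shortest segment of $\R^n$ with endpoints in different classes. It is orthogonal to $\Sigma$ at both ends, and its relative interior does not meet $\Sigma$. It is not a chord, so its relative interior lies outside $\bOm$. Since $\Omega$ is connected, we can close it up by a path through $\Omega$. The resulting loop crosses the component of $\Sigma$ containing $x$ exactly once, and transversally. This contradicts the Jordan--Brouwer separation theorem.
\end{proof}

\subsection{Growth of the reachable set}

The controls enlarge the set of available directions at each point of the wall. The next lemma measures this gain. Let $\omega$ be the volume of the unit ball in $\R^{n-1}$.

\begin{lemma}\label{lem:gain}
Let $D\subset\R^{n-1}$ be an open ball of radius at least $\eta>0$, and let $\emptyset\ne E\subset D$. Either $\dist(\xi,E)<2\eta$ for all $\xi\in D$, or the set
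\[
\{\xi\in D\mid0<\dist(\xi,E)<2\eta\}
\]
has volume at least $\omega(\eta/2)^{n-1}$.
\end{lemma}

\begin{proof}
If the first alternative fails, then by connectedness some $\xi_0\in D$ satisfies $\dist(\xi_0,E)=\eta$. The set in question contains $\{\xi\in D\mid|\xi-\xi_0|<\eta\}$, which contains a ball of radius $\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:control}]
By compactness, it suffices to find $\cC$ and $c$ that work for all $(p,q)$ near a given pair $(p_0,q_0)\in\bOm\times\bOm$. One then takes the union of finitely many sets $\cC$ and the least of the constants $c$.

\textit{Step 1.} Let $p_0,x_1,\dots,x_k,q_0$ be a route given by Lemma \ref{lem:route}. Choose compact neighborhoods $P,Q$ of $p_0,q_0$ in $\bOm$, and $U_i$ of $x_i$ in $\Sigma$, such that
\[
\cC:=(P\times U_1)\cup(U_1\times U_2)\cup\dots\cup(U_{k-1}\times U_k)\cup(U_k\times Q)\subset\cT .
\]
By compactness there is $\rho\in[1/2,1)$ such that the direction $v$ of any segment in $\cC$ satisfies $|v^\top|<\rho$ at each of its endpoints on $\Sigma$. Set
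\[
D_x=\{\xi\in T_x\Sigma\mid|\xi|<\rho\},\qquad\eta=\sigma(1-\rho^2),\qquad
g=\omega\,(\eta/2)^{n-1}\min_i|U_i| ,
\]
where $|U_i|$ is the area of $U_i$. The ratio $g/\sigma^{n-1}$ does not depend on $\sigma$, and we take $c$ so small that $c\sigma^{n-1}\le g/2$.

Suppose that a route arrives at a vertex $x$ with tangential component $\xi$ and leaves with tangential component $\xi'$. The inequality $|\tau|\le\sigma s$ of Definition \ref{def:chain} holds at this vertex provided that
\begin{equation}\label{eq:turn}
\xi'=\xi,\qquad\text{or}\qquad\xi,\xi'\in D_x\ \text{ and }\ |\xi'-\xi|<2\eta .
\end{equation}
Indeed, in the first case $\tau=0$. In the second, $s\ge\sqrt{1-\rho^2}$ and $|\tau|\le\eta/\sqrt{1-\rho^2}=\sigma\sqrt{1-\rho^2}$.

\textit{Step 2.} Fix $(p,q)\in P\times Q$. For $B\subset X$, let $B^+$ be the set of all $(x,\xi')$ such that \eqref{eq:turn} holds for some $(x,\xi)\in B$. Note that $B\subset B^+$. Define
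\[
B_1=\Big\{\Big(x,\frac{(x-p)^\top}{|x-p|}\Big)\ \Big|\ x\in U_1\Big\},\qquad
B_{j+1}=B_1\cup F(B_j^+\cap G).
\]
The sets $B_j$ increase with $j$. The sets $B_j$ and $B_j^+$ are countable unions of compact sets, so they are measurable.

By induction, each $(x,\xi)\in B_j$ is reached by a broken line from $p$ that ends at $x$ with tangential component $\xi$ and has at most $j$ vertices, counting $x$. Its first segment belongs to $\cC$, its other segments belong to $G$, and \eqref{eq:turn} holds at every vertex before $x$. Since $F$ is injective and preserves $\mu$,
\begin{equation}\label{eq:growth}
\mu(B_{j+1})\ge\mu(B_j^+)-\mu(X\setminus G)\ge\mu(B_j)+\mu(B_j^+\setminus B_j)-g/2 .
\end{equation}

\textit{Step 3.} Say that $x\in\Sigma$ is \emph{lit} at time $j$ if $B_j$ meets $\{x\}\times D_x$, and \emph{full} at time $j$ if $B_j^+$ contains $\{x\}\times D_x$. We claim that if all points of $U_i$ are lit at time $j_0$, then some point of $U_i$ is full at a time $j$ with $j_0\le j\le j_0+2\mu(X)/g$.

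Indeed, suppose that no point of $U_i$ is full at a time $j\ge j_0$. Apply Lemma \ref{lem:gain} in $D_x$ for each $x\in U_i$, and integrate over $U_i$. This gives $\mu(B_j^+\setminus B_j)\ge g$, so $\mu(B_{j+1})\ge\mu(B_j)+g/2$ by \eqref{eq:growth}. This can happen for at most $2\mu(X)/g$ values of $j$, which proves the claim.

\textit{Step 4.} All points of $U_1$ are lit at time $1$. Suppose that $i<k$ and $x\in U_i$ is full at time $j$. For every $y\in U_{i+1}$, the chord $[x,y]$ belongs to $\cC$, hence to $G$. By the choice of $\rho$, it also belongs to $B_j^+$, and $F$ maps it into $\{y\}\times D_y$. So all points of $U_{i+1}$ are lit at time $j+1$.

Applying Step 3 a total of $k$ times, we find $x\in U_k$ that is full at a time
\[
j\le k\big(1+2\mu(X)/g\big).
\]
The segment $[x,q]$ belongs to $\cC$, so its tangential component $\xi'$ at $x$ lies in $D_x$. Hence $(x,\xi')\in B_j^+$. Appending $[x,q]$ to a broken line from Step 2 gives the required $\sigma$-chain. It has at most $j$ vertices, and $j\le c^{-1}\sigma^{1-n}$ after decreasing $c$.
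\end{proof}

\appendix

\section{Stability of transverse segments}

We keep the notation and normalization of Section \ref{sec:chains}. The only fact used from that section is \eqref{eq:monotone}.

\begin{lemma}\label{lem:stable}
Let $[p,q]$ be a transverse segment of $\Omega$ with direction $v$. For each endpoint $x$ that lies on $\Sigma$, fix a neighborhood $W_x$ of $x$ in $\Sigma$. There is $\varepsilon>0$ with the following property. Suppose that $f\in C^1(\Sigma)$ satisfies
\[
\sup|f|<\varepsilon,\qquad|\nabla f|\le\tfrac14|\langle v,\nu(x)\rangle|\ \text{ on each }W_x,
\]
and that $p',q'\in\overline{\Omega_f}$ are within $\varepsilon$ of $p,q$ respectively. Then $[p',q']$ is a transverse segment of $\Omega_f$.
\end{lemma}

\begin{proof}
Let $v'$ be the direction of $[p',q']$. Suppose that $p\in\Sigma$, and put $s=\langle v,\nu(p)\rangle>0$. Choose an open ball $B$ centered at $p$, of radius at most $\min(s/8,|p-q|/3)$, such that $\pi(B)\subset W_p$. If $\varepsilon$ is small, then $p'\in B$ and $|v'-v|\le s/8$. By \eqref{eq:monotone}, on $B$ we have
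\[
\langle\nabla h_f,v'\rangle\ge s-\frac s8-\frac s8-\frac s2>0 .
\]
Since $h_f(p')\ge0$, all points of $[p',q']\cap B$ other than $p'$ lie in $\Omega_f$, and the segment is not tangent to $\Sigma_f$ at $p'$. If $q\in\Sigma$, we argue in the same way near $q$.

The part of $[p,q]$ outside these balls is a compact subset of $\Omega$. For small $\varepsilon$, the part of $[p',q']$ outside them is close to it, and therefore lies in $\{d>\varepsilon\}\subset\Omega_f$.
\end{proof}

\begin{corollary}\label{cor:uniform}
The set $\cT$ is open in $\bOm\times\bOm$. For every compact set $\cC\subset\cT$ there is $\varepsilon_0>0$ such that, if $\|f\|_{C^1}<\varepsilon_0$ and $p',q'\in\overline{\Omega_f}$ are within $\varepsilon_0$ of the endpoints of a segment in $\cC$, then $[p',q']$ is a transverse segment of $\Omega_f$.
\end{corollary}

\begin{proof}
The first claim is Lemma \ref{lem:stable} with $f=0$. For the second, apply the lemma to each $(p,q)\in\cC$, and decrease $\varepsilon=\varepsilon(p,q)$ so that $\|f\|_{C^1}<\varepsilon$ implies both conditions on $f$. Finitely many of the sets
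\[
\{(p',q')\mid|p'-p|<\varepsilon/2,\ |q'-q|<\varepsilon/2\}
\]
cover $\cC$. Let $\varepsilon_0$ be the least of the corresponding numbers $\varepsilon/2$.
\end{proof}

\end{document}
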